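\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\du}{\partial_u}

\begin{document}

\begin{frontmatter}
\title{Inertial Brownian motors at vanishing friction:\\ a Gibbs state and a square-root law for the current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stationary state of a periodically driven Brownian particle in a periodic potential when the friction tends to zero at a fixed temperature $D$. For every analytic potential and unbiased analytic signal, the state converges to a Gibbs distribution $\exp(-W/D)$. The effective energy $W$ does not depend on temperature, and no assumption on the chaotic dynamics is needed. The current has a limit, which is odd under time reversal of the signal. In a sinusoidal potential of small amplitude $U$ this limit is of order $\sqrt U$, and we find its coefficient for an arbitrary signal. For biharmonic signals we obtain the criterion for transport in shallow potentials, an amplitude law with exponent $3/2$, and the position of a current reversal.
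\end{abstract}
\end{frontmatter}

\section{Introduction}

On small scales a particle can be transported by a force whose mean value is zero \cite{HM}. In a symmetric periodic structure it is enough to drive it with two harmonics, whose relative phase $\phi$ then controls the motion. In cold-atom experiments the dissipation can be tuned as well \cite{Gommers}, so the regime of weak friction is of practical interest.

Machura, Kostur and {\L}uczka \cite{MKL} studied such a motor with inertia and thermal noise. They pointed out the shift symmetry $v(\phi+\pi)=-v(\phi)$ of the stationary velocity. They also reported that, as the friction tends to zero, the current disappears for time-symmetric signals, survives for antisymmetric ones, and becomes reflection symmetric in $\phi$. These statements rest on simulations and on the symmetries of the frictionless equation \cite{FYZ,DFH}.

Symmetry alone does not settle the matter. The frictionless system has infinitely many invariant distributions with different velocities. The one that is observed is selected by the bath, which breaks time reversal. The sum rule of Ref.~\cite{Schanz} and the adiabatic theory of Ref.~\cite{LNV} give the velocity of a chaotic layer, but not its thermal weight. Kinetic treatments use a relaxation-time model \cite{YFZO} or solve the Fokker--Planck equation numerically \cite{DHM}. Expansions in the potential or in the signal \cite{SV,CQA} are made at fixed friction. For quantum systems, Ketzmerick and Wustmann \cite{KW} found nearly equal weights on the chaotic sea and Boltzmann-like weights on regular islands. We know of no published proof that the Langevin current has a limit at vanishing friction, and of no formula for this limit.

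Here we supply both. Theorem~\ref{th1} identifies the whole limiting distribution, for all amplitudes and temperatures. Theorem~\ref{th2} evaluates the current in a shallow potential, for a signal of any shape and strength.

Section 2 introduces the model. Section 3 contains the theorems, their proofs and the consequences for biharmonic driving. Section 4 summarizes the results and their limitations.

\section{Langevin dynamics}

A particle of mass $m$ moves in a potential of period $L$ and is driven by a force of angular frequency $\Omega$. We measure length in units of $L/2\pi$, time in units of $1/\Omega$ and energy in units of $E_0=m(L\Omega/2\pi)^2$. The equation of motion is
\begin{equation}\label{lan}
\ddot x+\gamma\dot x=-V'(x)+g(t)+\sqrt{2\gamma D}\,\xi(t),
\end{equation}
where
\begin{itemize}
\item $\gamma>0$ is the friction coefficient in units of $m\Omega$, and $D=k_BT/E_0>0$;
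\item $\xi$ is standard Gaussian white noise;
\item $V$ and $g$ are real analytic, $2\pi$-periodic and of zero mean.
\end{itemize}
The model of Ref.~\cite{MKL} is the special case
\begin{equation}\label{bi}
V(x)=U\sin x,\qquad g(t)=a[\sin t+\varepsilon\sin(2t+\phi)].
\end{equation}

Let $X(t)$ be the periodic solution of $\ddot X=g$ with zero mean, and put $y=x-X$, $u=\dot x-\dot X$. Without the bath, these variables follow the Hamiltonian $u^2/2+V(y+X(t))$, whose Liouville operator is
\[
\cL=\partial_t+u\,\partial_y-V'(y+X(t))\,\du .
\]
We regard $t$ and $y$ as angles. An unmarked integral is taken over $\mathbb T^2\times\mathbb R$ with the measure $(2\pi)^{-2}dt\,dy\,du$.

For $\gamma>0$ there is a unique time-periodic stationary density $\rho=\rho_\gamma$, $\int\rho=1$. It is smooth and positive, has all moments and a uniform marginal in $t$, and gives the almost sure long-time averages \cite[Propositions 1 and 2]{JPS}. It is also bounded, because the transition density over a unit time has a Gaussian upper bound \cite{DM}. It satisfies
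\begin{equation}\label{fp}
\cL\rho=\gamma\,\du j,\qquad j=D\,\du\rho+(u+\dot X)\rho ,
\end{equation}
and the stationary velocity is $v=\lim x(t)/t=\int u\rho$.

For autonomous one-dimensional motion, the limit $\gamma\to0$ is described by averaging over closed orbits \cite{Risken,FW,HP}. Variational problems on spaces of first integrals were used for strong advection in Ref.~\cite{BHN} and for stochastic averaging in Refs.~\cite{BvR,BR}. We borrow this point of view, but in our case the first integrals are not known.

\section{Transport at vanishing friction}

Which invariant distribution does a weak bath select, and what current does it carry? We first collect three facts about the frictionless flow.

\subsection{First integrals}

By a \emph{first integral} we mean a function $\psi$ such that $\psi,\du\psi\in L^2_{\rm loc}$ and $\cL\psi=0$ in the sense of distributions. These functions form a space $\cI$, which is closed under composition with Lipschitz functions. The subspace $\cI_0$ consists of those that are constant for large positive $u$ and constant for large negative $u$. The two constants may differ.

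Let $\Phi_t$ be the flow of $z=(y,u)$ from time $0$, and let $\mathcal P=\Phi_{2\pi}$. A first integral has the form $\psi(t,\Phi_tz)=\psi_0(z)$ with $\psi_0\circ\mathcal P=\psi_0$.

\begin{lemma}\label{l1}
If $\psi\in\cI$, then $\psi_0\in H^1_{\rm loc}$ and, for almost every $z$,
\[
C^{-1}|\nabla\psi_0(z)|^2\le\int_0^{2\pi}|\du\psi(t,\Phi_tz)|^2dt\le C|\nabla\psi_0(z)|^2 .
\]
The constant depends only on an upper bound for $|V''|$.
\end{lemma}

\begin{proof}
In the sense of distributions, $\du\psi(t,\Phi_tz)=\mathbf m_t\cdot\nabla\psi_0$, where $\mathbf m_t=(d\Phi_t)^{-1}(0,1)^T$. The linearized equation shows that $\mathbf m_t$ is bounded for $0\le t\le2\pi$ and equals $(-t,1)^T+O(t^2)$, uniformly in $z$. Hence the smooth matrix $N=\int_0^{2\pi}\mathbf m_t\mathbf m_t^Tdt$ is bounded and uniformly positive definite. Since $N\nabla\psi_0=\int_0^{2\pi}\mathbf m_t(\mathbf m_t\cdot\nabla\psi_0)\,dt$ lies in $L^2_{\rm loc}$, so does $\nabla\psi_0$. The integral in the statement equals $\nabla\psi_0\cdot N\nabla\psi_0$.
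\end{proof}

Nonconstant first integrals are provided by KAM theory.

\begin{lemma}\label{l2}
Let $\Delta$ be an interval with $1/2\le|\Delta|\le1$, and let $0<\sigma,s\le1$. Let the Hamiltonian $h(I)+f(I,\theta,t)$ be $2\pi$-periodic in $\theta,t$ and real analytic for ${\rm dist}(I,\Delta)<\sigma$, $|{\rm Im}\,\theta|,|{\rm Im}\,t|<s$. Assume that $|h''|\le C_0$ and $|f|\le\lambda^3$ in this complex domain, and that $h''\ge1/C_0$ on $\Delta$. If $\lambda\le c\min(\sigma,s^6)$, there is a Lipschitz function $G$, constant along orbits, with the following properties.
\begin{enumerate}
\item[(i)] In the strip $I\in\Delta$ we have $G=I+O(\lambda)$. Outside it, $G$ equals the nearer end point of $\Delta$.
\item[(ii)] $\nabla G=0$ on a part of the strip of measure $O(\lambda)$. Almost everywhere on the rest, $\partial_IG=1+O(\lambda s^{-6})$ and $\partial_\theta G=O(\lambda^2s^{-4})$.
\item[(iii)] For $\beta$ inside $\Delta$, the sets $\{G>\beta\}$ and $\{G<\beta\}$ are bounded by graphs over $(\theta,t)$ of slope $O(\lambda^2s^{-4})$.
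\end{enumerate}
All constants depend only on $C_0$.
\end{lemma}

\begin{proof}
We use Theorem A of P\"oschel \cite{Poschel}, with two degrees of freedom and Diophantine exponent 2. It concerns Hamiltonians $\varpi\cdot I+R(I,\vartheta;\varpi)$. Call $\varpi$ admissible if it is at least $\lambda$ away from the boundary of the parameter domain and $|k\cdot\varpi|\ge\lambda|k|^{-2}$ for all integer vectors $k\ne0$. Suppose that $R$ is real analytic, with $|R|\le d\lambda rs^3$, for $|I|<r\le1$, $|{\rm Im}\,\vartheta|<s$ and $\varpi$ within complex distance $\lambda$ of the admissible set. If $d$ is below an absolute constant, each admissible $\varpi$ is the frequency of an invariant torus $\vartheta\mapsto(\mathsf A,\vartheta+\mathsf B)$ of the Hamiltonian with parameter $\varphi(\varpi)$. The functions $\mathsf A,\mathsf B$ are analytic for $|{\rm Im}\,\vartheta|<s/2$. Moreover $\mathsf A/r$, $\mathsf B/s$ and $(\varphi-{\rm id})/(\lambda s^3)$ are $O(d)$, and their Lipschitz constants in $\varpi$ are $O(d/\lambda s^3)$.

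Add a momentum conjugate to $t$, with frequency $\varpi_2\in(1/2,3/2)$, and expand $h$ about $(h')^{-1}(\varpi_1)$. By Cauchy's estimate, this inverse is analytic within a distance of order $\sigma$ from $h'(\Delta)$. With $r=\lambda^{3/2}$ we get $|R|\le C\lambda^3$, so the theorem applies with $d=C\lambda^{1/2}s^{-3}$. Take $\varpi_2=1$. Then $\varphi_2=1$, because $\dot t=\varphi_2$ on the torus. For each $k_1\neq0$, there are $O(|k_1|)$ relevant values of $k_2$, and each excludes a length at most $2\lambda|k_1|^{-3}$ of $\varpi_1$. The total excluded length is $O(\lambda)$.

Label the tori by $\ell=(h')^{-1}(\varphi_1(\varpi))$. This is an increasing bi-Lipschitz function of $\varpi_1$, so the labels form a closed set $K\subset\Delta$ with $|\Delta\setminus K|=O(\lambda)$. The set $K$ stays at a distance of at least $c'\lambda$ from the ends of $\Delta$. Inverting $\vartheta+\mathsf B$, we write the tori as graphs $I=\ell+\beta_\ell(\theta,t)$. Here $\beta_\ell=O(rd)$, and Cauchy's estimate gives $\nabla\beta_\ell=O(rd/s)=O(\lambda^2s^{-4})$. The Lipschitz constant of $\beta_\ell$ in $\ell$ is
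\[
O\Big(\frac{rd}{\lambda s^3}+\frac{rd}{s}\cdot\frac{sd}{\lambda s^3}\Big)=O(d^2)=O(\lambda s^{-6}).
\]
Extend $\beta_\ell$ linearly across the gaps of $K$ and by constants beyond its ends. Solve for $\ell=\ell(I,\theta,t)$ and put
\[
G=\min\Delta+\frac{|\Delta|}{|K|}\,|K\cap(-\infty,\ell]|.
\]
This function is constant on each torus and in each gap between tori. Orbits cannot cross the tori, so $G$ is conserved. Properties (i)--(iii) follow from the bounds on $\beta_\ell$ and $K$.
\end{proof}

The lemma applies to our system at large velocities, whatever the size of $V$. Let $\mathcal V$ be a periodic primitive of $V$. The generating function $Iy-\mathcal V(y+X)/I$ gives $u=I-V/I$, $\theta=y+\mathcal V/I^2$ and the Hamiltonian
\[
I^2/2+V^2/(2I^2)-\dot XV/I=I^2/2+O(1/|I|),
\]
in complex strips of fixed width. Apply Lemma~\ref{l2} to all unit intervals with integer ends outside $(-j_0,j_0)$, with $j_0$ large. Subtract from each $G$ its value on the side facing $u=0$, and add the results. We obtain a Lipschitz first integral $F$ such that, uniformly as $u\to\pm\infty$,
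\begin{equation}\label{F}
F=u\mp j_0+o(1),\qquad 0\le\du F\le1+o(1),\qquad \int_u^{u+1}|1-\du F|\,du'=o(1).
\end{equation}
The last property follows from the first two. The sets $\{|F|\le R\}$ are compact and invariant. We use the cutoffs $\zeta_R=\chi(F/R)\in\cI_0$, where $0\le\chi\le1$ is smooth, has compact support and equals $1$ near $0$.

The third fact is particular to one space dimension. It is the source of the Gibbs form.

\begin{lemma}\label{l3}
Let $f,\psi\in\cI$. Suppose that $f$ is bounded and that $f\nabla\psi$ vanishes for large $|u|$. Then $f\,\du\psi=\du\tilde\psi$ for some $\tilde\psi\in\cI_0$.
\end{lemma}

\begin{proof}
We first show that $df_0\wedge d\psi_0=0$ almost everywhere. Suppose not. By Lemma~\ref{l1}, the map $\Psi=(f_0,\psi_0)$ is locally in $H^1$. On a bounded domain it therefore agrees, together with its derivative, with a $C^1$ map outside a set of arbitrarily small measure \cite[Sec.~6.6]{EG}. By the inverse function theorem, $\Psi$ is injective on some bounded set $E$ of positive measure. This set lies in an invariant set of finite area, so almost every point of $E$ returns to $E$ under $\mathcal P$. Since $\Psi$ is conserved, almost every point of $E$ is periodic.

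However, the periodic points form a null set. The displacement of $y$ after $k$ periods is an analytic function on the plane, equal to $2\pi ku+O(1)$. It is not constant, so it belongs to $2\pi\mathbb Z$ only on a null set. This is a contradiction.

The form $f_0\,d\psi_0$ is therefore closed. It vanishes for large $|u|$, so its period around the cylinder is zero, and it equals $d\tilde\psi_0$ with $\tilde\psi_0\in H^1_{\rm loc}$. The form is invariant under $\mathcal P$, so $\tilde\psi_0\circ\mathcal P-\tilde\psi_0$ is constant. Taking $u$ large shows that the constant is zero. Transporting $\tilde\psi_0$ by the flow gives $\tilde\psi$.
\end{proof}

\subsection{The stationary state}

\begin{theorem}\label{th1}
Up to an additive constant, there is exactly one first integral $W$ such that
\begin{equation}\label{W}
\int(\du W-u)\,\du\psi=0\qquad\text{for all }\psi\in\cI_0 .
\end{equation}
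For every $D>0$, the function $\rho_0=e^{-W/D}/\int e^{-W/D}$ is a probability density, and
\[
\lim_{\gamma\to0}\int(1+|u|)\,|\rho_\gamma-\rho_0|=0 .
\]
In particular, $v_0=\lim_{\gamma\to0}v=\int u\rho_0$ exists. It is a real analytic function of $D>0$.
\end{theorem}

Equation (\ref{W}) does not contain $D$. It says that $W$ is the conserved quantity whose $u$-derivative best approximates that of the kinetic energy, in the least-squares sense. Without driving, $W=u^2/2+V$. With driving, $W$ is constant on every ergodic component of positive area.

\begin{proof}
\emph{Step 1: a weighted estimate.} In this step a prime denotes $\du$, and $p=u+\dot X$. Let $w$ be a Lipschitz first integral with compact support. Multiplying (\ref{fp}) by $w\rho$ and integrating removes the term with $\cL$, and leaves
\begin{equation}\label{id}
D\int w\rho'^2+\frac12\int(pw'-w)\rho^2=-D\int w'\rho\rho' .
\end{equation}
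Take $w=(1+F^4)\zeta_R^2$. Since $\rho$ is bounded and has all moments, (\ref{id}) shows that $\int(1+u^4)\rho'^2<\infty$. We may then let $R\to\infty$ and use $w=1+F^4$.

The right side of (\ref{id}) is at most $\frac D2\int w\rho'^2+\frac D2\int(w'^2/w)\rho^2$. By (\ref{F}), as $|u|\to\infty$,
\[
\tfrac12(pw'-w)-\tfrac D2\,w'^2/w\ge w\big(\tfrac32-o(1)-2|1-F'|\big).
\]
On a unit segment in the $u$ direction, $\sup\rho^2\le C\int(\rho^2+\rho'^2)du$. Hence the integral of $|1-F'|w\rho^2$ over such a segment is at most $o(1)\int w(\rho^2+\rho'^2)du$, and can be absorbed. We obtain constants $C$ and $R_0$, independent of $\gamma$, such that
\begin{equation}\label{apr}
\int(1+u^4)(\rho^2+\rho'^2)\le C\int_{|u|\le R_0}\rho^2 .
\end{equation}

\emph{Step 2: compactness.} We use a standard hypoelliptic argument, cf.~\cite{Bouchut}. Let $\gamma\le1$, and let $f=\chi(u)\rho$ with $\chi$ smooth and supported in $|u|\le R$. By (\ref{fp}),
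\[
(\partial_t+u\partial_y)f=r_0+\du r_1,
\]
where the squared $L^2$ norms of $f,\du f,r_0,r_1$ are bounded by a multiple of the left side of (\ref{apr}). Take the Fourier mode $e^{i(nt+ky)}$, and let $E_{nk}$ be the sum of these four squared norms for this mode. Put $z=n+ku$, $N=|n|+|k|\geq1$ and $l=N^{2/3}$. Multiplying the equation by $\overline{\hat f}\,z/(z^2+l^2)$ and integrating by parts gives
\[
\int\frac{z^2|\hat f|^2}{z^2+l^2}du\le C\Big(\frac1l+\frac{|k|}{l^2}\Big)E_{nk}\le CN^{-1/3}E_{nk}.
\]
Furthermore, $\sup|\hat f|^2\le E_{nk}$ and $\int_{-R}^Rl^2(z^2+l^2)^{-1}du\le CN^{-1/3}$. For the last bound, use $|z|\ge|n|/2$ if $|n|\ge2R|k|$, and the bound $\pi l/|k|$ otherwise. Thus $\int|\hat f|^2du\le CN^{-1/3}E_{nk}$. Together with the control of $\du f$, this shows that any family of solutions of (\ref{fp}) for which the left side of (\ref{apr}) is bounded is precompact in $L^2_{\rm loc}$.

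It follows that $\|\rho_\gamma\|_{L^2(|u|\le R_0)}$ is bounded. Otherwise, dividing $\rho_\gamma$ by this norm would give a subsequence converging in $L^2_{\rm loc}$ to a nonzero function, while its $L^1$ norm tends to zero.

Both sides of (\ref{apr}) are therefore bounded, and $\int_{|u|>R}(1+|u|)\rho_\gamma\le CR^{-1/2}$. Every sequence $\gamma\to0$ has a subsequence along which $\rho_\gamma$ converges to a probability density $\rho_0$ in $L^1$ with weight $1+|u|$, and $\rho_\gamma,\du\rho_\gamma$ converge weakly in $L^2$. By (\ref{fp}), $\rho_0\in\cI$.

\emph{Step 3: identification of the limit.} Let $\psi\in\cI_0$. Multiply (\ref{fp}) by $\psi\zeta_R$, integrate and let $R\to\infty$. Since $j$ is integrable, we get $\int j\,\du\psi=0$. In the limit $\gamma\to0$,
\[
\int(D\,\du\rho_0+p\rho_0)\,\du\psi=0 .
\]
By Lemma~\ref{l3}, we may replace $\du\psi$ by $\du\psi/(\rho_0+\delta)$ with $\delta>0$. Writing $\ell_\delta=\log(\rho_0+\delta)$, we find
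\begin{equation}\label{ell}
\int\Big(D\,\du\ell_\delta+\frac{p\rho_0}{\rho_0+\delta}\Big)\du\psi=0 .
\end{equation}
Lemma~\ref{l3} also allows the choice $\du\psi=\zeta_R\,\du\ell_\delta$, which gives $D^2\int\zeta_R(\du\ell_\delta)^2\le\int\zeta_Rp^2$. On some set of positive measure, $\ell_\delta$ is bounded uniformly in $\delta\le1$. By Lemma~\ref{l1} and the Poincar\'e inequality, the sections of $\ell_\delta$ at $t=0$ are then bounded in $H^1_{\rm loc}$. Hence $\rho_0>0$ almost everywhere, and $W=-D\log\rho_0$ belongs to $\cI$.

Letting $\delta\to0$ in (\ref{ell}) gives $\int(\du W-p)\du\psi=0$. The term $\int\dot X\,\du\psi$ vanishes, because $\int\du\psi\,du$ is a constant and $\dot X$ has zero mean. This proves (\ref{W}).

If $w$ is the difference of two solutions of (\ref{W}), the choice $\du\psi=\zeta_R\,\du w$ gives $\du w=0$. Then $w$ is constant by Lemma~\ref{l1}. So the limit does not depend on the subsequence, and the same $W$ serves for every $D$. Finally, $\int e^{-W/D}$ and $\int ue^{-W/D}$ converge absolutely for all $D>0$. They are therefore holomorphic for ${\rm Re}(1/D)>0$.
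\end{proof}

\subsection{Role of time reversal}

The bath is irreversible, but the limiting problem (\ref{W}) is not.

\begin{corollary}\label{c1}
Replacing $g(t)$ by $g(t_0-t)$ changes the sign of $v_0$. In particular, $v_0=0$ for every time-symmetric signal, in every analytic potential and at every temperature.
\end{corollary}

\begin{proof}
The map $(t,y,u)\mapsto(t_0-t,y,-u)$ takes the first integrals for one signal to those for the other, and preserves (\ref{W}). By uniqueness, it takes one density $\rho_0$ to the other.
\end{proof}

For the model (\ref{bi}), the substitution $t\to\pi-t$ replaces $\phi$ by $\pi-\phi$. The substitution $x\to\pi-x$, $t\to t+\pi$ gives the shift symmetry of Ref.~\cite{MKL}. Together they yield
\[
v_0(\pi-\phi)=v_0(\pi+\phi)=-v_0(\phi).
\]
This is the reflection symmetry seen in the simulations of Ref.~\cite{MKL}. It forces $v_0=0$ at $\phi=\pi/2$ and $3\pi/2$.

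\subsection{Arbitrary signal in a shallow potential}

We now take $V=U\sin x$ and let $U\to0$, with $g$ and $D$ fixed. In the moving frame the potential is a sum of travelling waves,
\[
U\sin(y+X(t))=U\,{\rm Im}\sum_{n\in\mathbb Z}c_ne^{i(y-nt)},\qquad c_n=\frac1{2\pi}\int_0^{2\pi}e^{i(X(t)+nt)}dt .
\]
The $n$th wave is resonant with particles of velocity $u=n$.

\begin{theorem}\label{th2}
As $U\to0$,
\begin{equation}\label{law}
v_0=\kappa\sqrt{\frac{U}{2\pi D}}\;S+o(\sqrt U),\qquad
S=\sum_{n\ge1}n\,e^{-n^2/2D}\big(|c_n|^{1/2}-|c_{-n}|^{1/2}\big),
\end{equation}
where, with ${\rm E}(k)$ the complete elliptic integral of the second kind,
\begin{equation}\label{kap}
\kappa=4-4\int_0^1\Big(\frac{\pi}{2{\rm E}(k)}-1\Big)\frac{dk}{k^2}\approx2.76 .
\end{equation}
\end{theorem}

Each resonance flattens the Maxwell distribution over a width of order $\sqrt{U|c_n|}$. For a single wave, this mechanism and the integral (\ref{kap}) are familiar from weakly collisional plasmas \cite{ZK} and from the low-friction mobility of a pendulum \cite{Risken}. Our task is to show that, in the nonintegrable system, the primary resonances add up and everything else is of smaller order.

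The order of the limits matters. Averaging (\ref{lan}) gives $|v|\le U/\gamma$, so there is no term of order $\sqrt U$ at fixed friction.

\begin{proof}
For small $U$, Lemma~\ref{l2} applies directly, with $h=u^2/2$ and $\lambda=CU^{1/3}$, on every unit interval with integer ends. We now let $F$ denote the sum of the resulting functions, with constants adjusted as before. For all $u$,
\begin{equation}\label{F2}
|F-u|\le CU^{1/3},\qquad 0\le\du F\le1+CU^{1/3},\qquad\int_u^{u+1}|1-\du F|\,du'\le CU^{1/3}.
\end{equation}
The invariant layers $\Lambda_n=\{|F-n|<2/3\}$ overlap and cover the phase space. By Lemma~\ref{l2}(iii), their sections at $t=0$ are uniformly bi-Lipschitz images of a fixed annulus.

\emph{Step 1: projection on first integrals.} Let $\cH$ be the closure of $\du\cI_0$ in $L^2$, and let $\Pi$ be the orthogonal projection on $\cH$. By Lemma~\ref{l1}, every element of $\cH$ is the $u$-derivative of a first integral. By Lemma~\ref{l3}, multiplication by a bounded first integral preserves $\cH$. Being self-adjoint, it commutes with $\Pi$. The same holds for the indicator of $\Lambda_n$, which is a bounded pointwise limit of Lipschitz functions of $F$.

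We can thus extend $\Pi$ to $L^2_{\rm loc}$ by $\zeta_R\Pi r=\Pi(\zeta_Rr)$. Then $\Pi\du\psi=\du\psi$ for all $\psi\in\cI$, and (\ref{W}) reads $\du W=\Pi u$. Define
\begin{equation}\label{B}
b=1-\Pi1,\qquad B_n=\int_{\Lambda_n}b^2=\min_{\psi\in\cI}\int_{\Lambda_n}(1-\du\psi)^2\le2 .
\end{equation}
On each layer, $1-b=\du\eta$ for some $\eta\in\cI$.

\emph{Step 2: pointwise bounds.} Suppose that $w\in\cI$ and $\du w=\Pi r$ on $\Lambda_n$. We claim that
\begin{equation}\label{osc}
{\rm osc}_{\Lambda_n}w\le C\|r\|_{L^4(\Lambda_n)},
\end{equation}
with $C$ independent of $n$ and $U$. We follow Stampacchia's truncation method \cite{KS}. Put $w_k=(w-k)_+$, and let $M(k)$ be the measure of $\Lambda_n\cap\{w>k\}$. On $\Lambda_n$ we have $\int(\du w_k)^2=\int r\,\du w_k$, so $\|\du w_k\|_2\le\|r\|_4M(k)^{1/4}$. For $k$ at least the median $k_0$ of $w$, Lemma~\ref{l1} and the two-dimensional Sobolev--Poincar\'e inequality give $\|w_k\|_8\le C\|\du w_k\|_2$. Hence
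\[
M(k')\le\big(C\|r\|_4/(k'-k)\big)^8M(k)^2,\qquad k'>k\ge k_0 .
\]
Along the levels $k_i=k_0+C_1\|r\|_4(1-2^{-i})$, with $C_1$ large, this forces $M(k_i)\to0$. The same argument applies to $-w$, and (\ref{osc}) follows.

Apply (\ref{osc}) to $W-F^2/2$ with $r=u-F\du F$, and to $\eta-F$ with $r=1-\du F$. By (\ref{F2}), the norms of $r$ are $O((1+|n|)U^{1/12})$ and $O(U^{1/12})$, respectively. Using the overlaps of the layers and adjusting the constant in $W$, we obtain
\begin{equation}\label{pt}
|W-u^2/2|\le CU^{1/12}(1+u^2),\qquad {\rm osc}_{\Lambda_n}(\eta-u)\le CU^{1/12}.
\end{equation}
Therefore $\rho_0\le Ce^{-u^2/4D}$, and $\rho_0\to(2\pi D)^{-1/2}e^{-u^2/2D}$ locally uniformly.

\emph{Step 3: an exact expression for the current.} If $f$ is a bounded first integral with compact support, the properties of $\Pi$ give
\[
\int fu(1-b)=\int f\,\du W,\qquad\int fb=\int fb^2 .
\]
For $f=\zeta_R\rho_0$, the right side of the first identity equals $D\int\rho_0\,\du\zeta_R$, which tends to zero as $R\to\infty$. So $v_0=\int\rho_0ub$. The second identity, with $f=\zeta_R\rho_0F$, then gives
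\begin{equation}\label{cur}
v_0=\int\rho_0Fb^2+\int\rho_0(u-F)\,b .
\end{equation}
It remains to find how $b^2$ is distributed.

\emph{Step 4: a single pendulum.} For $h=P^2/2+\mu\cos q$, the action of a rotation with energy $h\ge\mu$ is $\cJ(h)=(2\pi)^{-1}\int_0^{2\pi}|P|\,dq$. For $h>\mu$ and real $\beta$,
\begin{equation}\label{sq}
\frac1{2\pi}\int_0^{2\pi}(1-\beta|P|)^2\frac{dq}{|P|}=\cJ'-2\beta+\beta^2\cJ\ge\cJ'-\frac1{\cJ}\ge0 .
\end{equation}
The minimum is attained at $\beta=1/\cJ$. Consequently,
\begin{equation}\label{Q}
Q(\mu,h_1):=\int\Big(1-\frac{|P|}{\cJ(h)}\mathbf 1_{h>h_1}\Big)^2\frac{dq\,dP}{2\pi}
=2\cJ(h_1)+2\int_{h_1}^\infty\Big(\cJ'-\frac1\cJ\Big)dh .
\end{equation}
The last integrand is $O(h^{-5/2})$, and $Q(U\mu,Uh_1)=\sqrt U\,Q(\mu,h_1)$. For $\mu=1$ and $h+1=2/k^2$ we have $\cJ=4{\rm E}(k)/\pi k$, so
\[
Q(1,1)=2\lim_{k\to0}\Big[\frac{4{\rm E}(k)}{\pi k}-\pi\int_k^1\frac{dk'}{k'^2{\rm E}(k')}\Big]=\kappa .
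\]
Thus $Q(\mu,\mu)=\kappa\sqrt\mu$, and $\kappa\ge2\cJ(1)=8/\pi>0$.

\emph{Step 5: upper bound.} Fix $\delta>0$. We show that, uniformly for $|n|\le\log(1/U)$,
\begin{equation}\label{up}
B_n^{1/2}\le U^{1/4}Q(|c_n|,|c_n|+\delta)^{1/2}+O(U^{1/3}).
\end{equation}
Remove the nonresonant waves with the generating function
\[
Iy+U\,{\rm Re}\sum_{m\ne n}\frac{c_me^{i(y-mt)}}{I-m}.
\]
The $c_m$ decay exponentially. For $|I-n|\le7/8$, the transformation $(u,y)\to(I,\theta)$ is therefore analytic and $O(U)$-close to the identity in fixed complex strips, uniformly in $n$. In the variables $P=I-n$ and $q=\theta-nt+{\rm const}$, the Hamiltonian is
\[
P^2/2+\mu\cos q+O(U^2),\qquad\mu=U|c_n|\le U .
\]
The bound on the remainder holds for $|{\rm Im}\,q|<1/4$ and $|{\rm Im}\,t|<c/(1+|n|)$.

In each of the two regions of rotation with $h\ge h_1=\mu+\delta U$, introduce action--angle variables $(\cJ,\vartheta)$. They are analytic in a complex neighbourhood of width $c\sqrt U$ in $\cJ$ and $c$ in $\vartheta$. There $|h''(\cJ)|\le1/c$, and on the real domain
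\[
h''(\cJ)\ge c,\qquad|\partial_P\cJ|+|\partial_q\cJ|+|\partial_q\vartheta|\le1/c,\qquad|\partial_P\vartheta|\le U^{-1/2}/c,
\]
with $c=c(\delta)>0$. To see this, rescale $P$ by $\sqrt U$, so that the amplitude of the pendulum lies in $[0,1]$. At bounded energies the estimates follow from compactness and the strict concavity of $\cJ(h)$. At large energies the variables tend to those of a free rotor.

Now apply Lemma~\ref{l2} on $\Delta=[\cJ(h_1),3/4]$, with $\sigma=c\sqrt U$, $s=c/(1+|n|)$ and $\lambda=CU^{2/3}$. Its conditions hold for small $U$. We get first integrals $G_+$ and $G_-$ for the two regions, extended by constants to the whole phase space. Put
\[
\psi=Y(G_+)-Y(G_-),\qquad Y'(\cJ)=h'(\cJ)/\cJ .
\]
By (\ref{sq}) we have $0<Y'\le1$, and hence $|Y''|\le C/\cJ$. The derivative $\du\psi$ is bounded and vanishes for $h<h_1$. On the rest of $\Lambda_n$, outside a set of measure $O(U^{2/3})$, the chain rule and Lemma~\ref{l2} give
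\[
\du\psi=|P|/\cJ+O\big(\lambda s^{-6}+\lambda/\cJ+\lambda^2s^{-4}U^{-1/2}\big).
\]
Since $\cJ\ge c\sqrt U$, the squared $L^2$ norm of this error term is $O(U^{5/6})$. Therefore $\du\psi$ differs from $\mathbf 1_{h>h_1}|P|/\cJ$ by $O(U^{1/3})$ in $L^2(\Lambda_n)$. Canonical transformations preserve the measure, so (\ref{B}) and (\ref{Q}) give (\ref{up}).

Taking $\delta=1$ in (\ref{up}), and separately letting $\delta\to0$ after $U\to0$, we find
\begin{equation}\label{up2}
B_n\le C\sqrt U\quad\big(|n|\le\log(1/U)\big),\qquad\limsup_{U\to0}B_n/\sqrt U\le\kappa|c_n|^{1/2}.
\end{equation}

\emph{Step 6: lower bound.} Fix $n$ with $c_n\ne0$. We now use the variables $P=(u-n)/\sqrt U$ and $q=y-nt+{\rm const}$, in which
\[
\cL=\partial_t+\sqrt U\big(\mathcal A+\partial_t\beta(q,t)\,\partial_P\big),\qquad\mathcal A=P\partial_q+|c_n|\sin q\,\partial_P ,
\]
with a smooth periodic $\beta$. Put $\tilde\eta=(\eta-{\rm const})/\sqrt U$, so that $\partial_P\tilde\eta=1-b$. By (\ref{pt}), the constant can be chosen so that $\sqrt U\tilde\eta\to0$ uniformly for bounded $P$.

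For a smooth function $\chi(q,P)$ with compact support,
\[
\cL(\chi-\sqrt U\beta\,\partial_P\chi)=\sqrt U\mathcal A\chi+O(U).
\]
Integrating against the first integral $\tilde\eta$ shows that its time average $\bar\eta$ satisfies $\mathcal A\bar\eta\to0$ in the sense of distributions. By (\ref{up2}), $b$ is bounded in $L^2_{\rm loc}(dt\,dq\,dP)$. Along a subsequence of any given sequence $U\to0$, its time average has a weak limit $b_*$. Since $\partial_q=\partial_P\mathcal A-\mathcal A\partial_P$, both derivatives of $\bar\eta$ converge. Up to constants, $\bar\eta$ thus converges to a distribution $\eta_*$ with
\[
\mathcal A\eta_*=0,\qquad\partial_P\eta_*=1-b_* .
\]

In the region of libration and in each region of rotation, $\eta_*$ is a function of $h=P^2/2+|c_n|\cos q$. So $b_*=1-f(h)P$, with a separate $f$ in each region. In the region of libration, the term of $b_*^2$ linear in $P$ integrates to zero, and $\int b_*^2$ is at least the area $2\cJ(|c_n|)$. In the other two regions we use (\ref{sq}). Jensen's inequality and weak lower semicontinuity now give, for $R>|c_n|$,
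\begin{equation}\label{low}
\liminf_{U\to0}\frac1{\sqrt U}\int_{h<R}b^2\ge2\cJ(|c_n|)+2\int_{|c_n|}^R\Big(\cJ'-\frac1\cJ\Big)dh .
\end{equation}
As $R\to\infty$, the right side tends to $\kappa|c_n|^{1/2}$.

\emph{Step 7: conclusion.} The set $\{h<R\}$ shrinks to $u=n$ as $U\to0$. By (\ref{up2}) and (\ref{low}), the marginal of $b^2/\sqrt U$ on the $u$ axis therefore converges, on bounded sets, to $\kappa\sum_n|c_n|^{1/2}\delta(u-n)$.

We insert this in (\ref{cur}). The layers with $|n|>\log(1/U)$ contribute less than any power of $U$, by (\ref{B}) and the Gaussian bound on $\rho_0$. On the other layers, (\ref{up2}) provides a summable bound. The second term of (\ref{cur}) is $O(U^{1/3}U^{1/4})=o(\sqrt U)$. The first term, divided by $\sqrt U$, tends to $\kappa(2\pi D)^{-1/2}\sum_nn\,e^{-n^2/2D}|c_n|^{1/2}$. This is (\ref{law}).
\end{proof}

\subsection{Controlling transport by the second harmonic}

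For the signal (\ref{bi}), $X=-a\sin t-(a\varepsilon/4)\sin(2t+\phi)$. In terms of Bessel functions,
\begin{equation}\label{bes}
c_n=\sum_{l\in\mathbb Z}J_{n-2l}(a)\,J_l(a\varepsilon/4)\,e^{-il\phi}.
\end{equation}
Equations (\ref{law}) and (\ref{bes}) give the leading term of the current for all $a,\varepsilon,\phi$ and $D$.

\begin{corollary}\label{c2}
If $a\varepsilon\cos\phi=0$, then $v_0=0$ for all $U$ and $D$. Otherwise there is $U_0>0$ such that, for each $0<U<U_0$, the current $v_0$ is nonzero at all temperatures apart from isolated ones.
\end{corollary}

\begin{proof}
In the first case the signal is time symmetric, and Corollary~\ref{c1} applies. For the second, Parseval's identity gives
\[
\sum_nn^3|c_n|^2=\frac1{2\pi}\int_0^{2\pi}e^{-iX}(i\partial_t)^3e^{iX}dt=-\frac1{2\pi}\int_0^{2\pi}\dot X^3dt=\frac38a^3\varepsilon\cos\phi\ne0 .
\]
Hence $|c_n|\ne|c_{-n}|$ for some $n\ge1$. The smallest such $n$ dominates $S$ at small $D$, so we can fix a temperature with $S\ne0$. By Theorem~\ref{th2}, $v_0\ne0$ at this temperature for all small $U$. By Theorem~\ref{th1}, $v_0$ is analytic in $D$, so its zeros are isolated.
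\end{proof}

In particular, the antisymmetric signals $\phi=0,\pi$ do sustain transport at vanishing friction. The direction of motion becomes explicit for weak signals.

\begin{corollary}\label{c3}
For fixed $\varepsilon>0$ and $D$, as $a\to0^+$,
\begin{equation}\label{weak}
S=\frac{a^{3/2}\cos\phi}{\sqrt2}\Big(\frac{e^{-2/D}}{\sqrt\varepsilon}-\frac\varepsilon8\,e^{-1/2D}\Big)+O(a^2).
\end{equation}
\end{corollary}

\begin{proof}
From (\ref{bes}),
\[
|c_{\pm1}|=\frac a2\Big(1\mp\frac{a\varepsilon}8\cos\phi+O(a^2)\Big),\qquad
|c_{\pm2}|=\frac{a\varepsilon}8\Big(1\pm\frac a\varepsilon\cos\phi+O(a^2)\Big).
\]
These give the two terms displayed. For $3\le n\le6$, a single value of $l$ dominates (\ref{bes}), and $|c_{\pm n}|=C_na^{\lceil n/2\rceil}(1+O(a))$ with the same $C_n>0$ for both signs. The corresponding terms of $S$ are $O(a^2)$. For $|n|\ge7$ we have $c_n=O(a^4)$ uniformly, because the cubic Taylor polynomial of $e^{iX}$ contains no harmonic above the sixth.
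\end{proof}

At fixed friction, harmonic mixing starts at third order in $a$ \cite{CQA}. Here the exponent is $3/2$. The first two resonances push in opposite directions, and they balance at
\begin{equation}\label{rev}
\varepsilon_*=4e^{-1/D}.
\end{equation}
Let $\cos\phi\ne0$ and $\varepsilon\ne\varepsilon_*$. If $a$, then $U$, and then $\gamma>0$ are chosen small enough, the velocity $v$ has the sign of $(\varepsilon_*-\varepsilon)\cos\phi$. The motor can thus be reversed by changing the second harmonic. For $\varepsilon<4$ it can also be reversed by heating it through $D=1/\ln(4/\varepsilon)$.

\section{Summary}

A weak thermal bath selects a unique state among the invariant distributions of the driven Hamiltonian system. This state has the Gibbs form, and one effective energy, defined by (\ref{W}), describes all temperatures. The limiting current is odd under time reversal of the signal, which proves the zeros and the reflection symmetry reported in Ref.~\cite{MKL}. In a shallow sinusoidal potential the current obeys the square-root law (\ref{law}). For biharmonic driving, this law shows that the broken symmetry does produce transport, and it locates the reversal (\ref{rev}).

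The results have two limitations. We have no rate of convergence in $\gamma$. Also, the explicit formula and the proof that $v_0\ne0$ require small $U$. The value $U\approx1.6$, which corresponds to the frequency mostly used in Ref.~\cite{MKL}, is covered by Theorem~\ref{th1} and Corollary~\ref{c1}, but we make no claim that (\ref{law}) is accurate there.

As noted in Ref.~\cite{MKL}, the Langevin equation also describes a resistively and capacitively shunted Josephson junction. There $v$ is the dc voltage in units of $\hbar\Omega/2e$, $\gamma=1/(RC\Omega)$, and $U$ is the squared ratio of the plasma frequency to $\Omega$. Equation (\ref{law}) then predicts that, at very weak damping, the rectified voltage grows as the square root of a small critical current.

\end{document}
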